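\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\wid}{w}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cW{{\mathcal W}}
\def\sg{{\mathsf g}}
\def\sa{{\mathsf a}}
\def\sfl{{\mathsf l}}
\def\bu{{\mathbf u}}
\def\what{\widehat}
\def\wL{\widetilde L}
\def\ep{\epsilon}

\begin{document}

\title[Atiyah's covering theorem without the assembly map]
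{Atiyah's covering theorem for Riemannian foliations without the assembly map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benameur and Heitsch showed that the Type I and Type II index maps of a Galois covering of a Riemannian foliation with integrable normal bundle agree on the range of the maximal Baum--Connes map. We prove, for every Riemannian foliation of a closed manifold, that they agree on all of $K_0$ of the $L^1$ algebra of the homotopy groupoid, provided leafwise loops of finite order lift to loops. For the transverse Dirac operator this proviso is also necessary. The $L^1$ algebra may be replaced by any unconditional completion which acts on $L^2(M)$, but not by the maximal $C^*$-algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{At76}, Atiyah proved that an elliptic operator on a closed manifold has the same index as its lift to a Galois covering, if the latter is measured by von Neumann dimension. For the leaf space of a Riemannian foliation, the operator is replaced by the transverse spectral triple of \cite{CM95,K97}, and its lift by the semi-finite triple of \cite{BH18b}. Each gives an index map on the K-theory of the convolution algebra of the homotopy groupoid $\cG$. In \cite{BH18a}, Benameur and Heitsch computed the two Connes--Chern characters for transverse Dirac operators when the normal bundle is integrable. They deduced that the two maps agree on the range of the maximal Baum--Connes map, by which they mean the map built from leafwise indices. To reach an arbitrary class one must then assume that the assembly map is onto, as in \cite[Theorem 5.21]{BH18b}. The K-theoretic versions of Atiyah's theorem in \cite{Lu02,Sc05} also concern assembled classes.

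In this paper we prove the covering theorem for \emph{all} classes in $K_0(C_c^\infty(\cG))$, in $K_0(L^1(\cG))$, and in $K_0$ of the largest unconditional completion acting on $L^2(M)$. We make no assumption about assembly maps, integrability or spin structures. The only hypothesis is that leafwise loops of finite order lift to loops, and this is necessary for the Dirac operator. Without it, the two indices differ by finitely many delocalized terms, all coming from such loops. The two obvious stronger statements are false: the index maps can differ on $K_0(C^*_{\max}(\cG))$, and the characters can differ in periodic cyclic cohomology. We do not use or extend the local formula of \cite{BH18a}.

For a foliation with one leaf, the result amounts to the $\ell^1$-Bass conjecture of \cite{BCM04}, which was proved in the recent preprint \cite{OAI26}. We owe our basic method to that paper. The reduction to exponential decay, the Pfaffian formula for a trace, and the construction of a connection by selecting and predicting concentration on many time scales all come from it. When the covering group is torsion-free, its main theorem can be applied to an index idempotent to compare the two indices. In general this is not enough, because a leafwise loop of infinite order may have finite order even in $\pi_1(M)$, as happens for flows on lens spaces.

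To get around this, we stretch the transverse metric by a factor $\lambda$. The index is then carried by paths of transverse length $O(1/\lambda)$. These form a local groupoid which remembers the fundamental groups of the leaves, and in which about $\lambda$ paths can be composed. We prove a quantitative, operator-valued Bass estimate in this local groupoid. It gains a factor $e^{-c\sqrt\lambda}$, while stretching costs only a power of $\lambda$. All the estimates are proved here, and no theorem of \cite{OAI26} is assumed.

\section{Background}

Let $F$ be a Riemannian foliation of codimension $q$ of the closed connected manifold $M$, with normal bundle $\nu$ and bundle-like metric $\sg=\sg_F\oplus\sg_\nu$. Its homotopy groupoid $\cG$ is Hausdorff. The set $\cG_x=\wL_x$ of arrows starting at $x$ is the universal cover of the leaf $L_x$.

Let $\cE$ be a $\Z_2$-graded Hermitian bundle with an even unitary action $h_\gamma$ of $\cG$. Let $D$ be an odd, formally self-adjoint, first order differential operator on $\cE$ whose principal symbol on $\nu^*\setminus0$ is invertible and $\cG$-invariant. The twisted transverse Dirac operators of \cite{BH18a} are examples. A function $a\in C_c(\cG)$ acts on $\cH=L^2(M,\cE)$ by
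$$
(au)(x)=\int_{\cG_x}a(\gamma^{-1})\,h_{\gamma^{-1}}u(\gamma(1))\,d\gamma .
$$
Let $\nabla_F$ be the leafwise derivative on $\cE$. If $a$ is smooth, integration by parts in foliation charts shows that $[D,a]$ and $\nabla_F\circ a$ are leafwise integral operators with smooth compactly supported kernels; see \cite{K97}. The pair $(D,\nabla_F)$ has injective symbol, so
\begin{equation}\label{elliptic}
\|au\|_{H^1}\le C_a(\|u\|+\|Du\|).
\end{equation}

Fix a Galois covering $\what M\to M$ with group $\Gamma$. Leafwise paths lift, so $C_c(\cG)$ also acts on $\what\cH=L^2(\what M,\what\cE)$, as does the lifted operator $\what D$. Denote by $\tau$ the Atiyah trace on $B(\what\cH)^\Gamma$.

\begin{definition}
$\cB$ is the completion of $C_c(\cG)$ for the norm $\|a\|_\cB$, defined as the operator norm of $|a|$ acting on $L^2(M)$.
\end{definition}

This is a Banach algebra. The Schur test gives homomorphisms $C_c^\infty(\cG)\to L^1(\cG)\to\cB$, where the $L^1$ norm is the larger of $\sup_x\int_{\cG_x}|a|$ and $\sup_x\int_{\cG_x}|a^*|$. More generally, every unconditional completion in the sense of \cite{La02} which acts boundedly on $L^2(M)$ maps to $\cB$, by the definition of the norm. The algebra $\cB$ acts contractively on $\cH$ and on $\what\cH$. For the latter, apply Minkowski's inequality to the $\ell^2$ norm along the fibres of $\what M\to M$.

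We recall the index maps in a convenient form. Fix a smooth odd real function $f$ with $f(+\infty)=1$, such that $f'$ has Fourier transform in $C_c^\infty(\R)$. For $\lambda\ge1$ put $\Phi=f(D/\lambda)$. Let $\Phi^\pm$ and $S_\pm$ be the restrictions of $\Phi$ and $1-\Phi^2$ to $\cH^\pm$. Then
$$
W=\begin{pmatrix}S_+&-(1+S_+)\Phi^-\\ \Phi^+&S_-\end{pmatrix}
\quad\text{has inverse}\quad
\begin{pmatrix}S_+&(1+S_+)\Phi^-\\ -\Phi^+&S_-\end{pmatrix}.
$$
Every class in $K_0(\cB)$ has the form $[e]-[e_0]$, where $e$ is an idempotent, $e_0$ is a scalar projection, and $e-e_0$ is a matrix over $\cB$. Define idempotents
\begin{equation}\label{PQ}
P=e_0+W\begin{pmatrix}(e-e_0)^+&0\\0&0\end{pmatrix}W^{-1},\qquad
Q=e_0+\begin{pmatrix}0&0\\0&(e-e_0)^-\end{pmatrix}.
\end{equation}
Their difference lies in the ideal generated by
\begin{equation}\label{generators}
[\Phi,e],\qquad (1-\Phi^2)(e-e_0),\qquad (e-e_0)(1-\Phi^2),
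\end{equation}
so it is compact. The relative index of $(P,Q)$ defines $\Ind:K_0(\cB)\to\Z$. The same formulas on $\what\cH$ define $\Ind_\Gamma:K_0(\cB)\to\R$. Neither map depends on $f$ or $\lambda$. On $K_0(C_c^\infty(\cG))$ they are the pairings with the Type I and Type II Connes--Chern characters. If $(P-Q)^{2j}$ is of trace class, they are given by $\Tr(P-Q)^{2j+1}$ and $\tau(P-Q)^{2j+1}$ respectively. See \cite{C85,ASS94,BF06}.

\section{Statement of the main result}

Approximate $e$ by $a=e_0+a'$, where $a'$ is a matrix over $C_c^\infty(\cG)$, and put $b=4(a-a^2)$. If the approximation is close enough, then $\|\,|b|\,\|_\cB<1$, where $|b|$ is the pointwise matrix norm, and $e$ is similar to the idempotent
\begin{equation}\label{admissible}
\tfrac12+(a-\tfrac12)(1-b)^{-1/2}=a+\sum_{j\ge1}4^{-j}\binom{2j}{j}(a-\tfrac12)b^j .
\end{equation}
We call idempotents of this form \emph{admissible}. They represent all of $K_0(\cB)$.

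A relatively compact Borel fundamental domain identifies $\what\cH$ with $\ell^2(\Gamma)\otimes\cH$. An invariant operator $A$ then becomes a family $(A(\gamma))_{\gamma\in\Gamma}$ of operators on $\cH$, and composition becomes convolution. Let $\cL^s$ denote the Schatten ideals. For a conjugacy class $C\subset\Gamma$, put
$$
\Tr_C(A)=\sum_{\gamma\in C}\Tr A(\gamma),\qquad A\in\ell^1(\Gamma,\cL^1).
$$
This is a trace, and $\Tr_{\{1\}}=\tau$. It does not depend on the fundamental domain, since two choices differ by a finitely supported unitary. Set $p=2\dim M+2$. We show in Proposition \ref{idempotents} that for admissible $e$ the \emph{delocalized index}
$$
\Ind_C(e)=\Tr_C\,(P-Q)^{2p+1}
$$
is defined and independent of $\lambda$, for $\lambda$ large.

\begin{definition}
A conjugacy class of $\Gamma$ is \emph{elliptic} if it contains the image of an element of finite order of the fundamental group of some leaf.
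\end{definition}

The trivial class is the only elliptic one exactly when leafwise loops of finite order lift to loops. This holds if $\cG$ is torsion-free, and also if $\Gamma$ is torsion-free. Our main result is as follows.

\begin{theorem}\label{main}
Let $F$ be any Riemannian foliation of a closed manifold, and let $D$ and $\what M\to M$ be as above.
\begin{enumerate}
\item For every admissible $e$, the numbers $\Ind_C(e)$ vanish outside a finite set of elliptic classes, and
$$
\Ind([e]-[e_0])-\Ind_\Gamma([e]-[e_0])=\sum_{C\ne\{1\}\ \mathrm{elliptic}}\Ind_C(e).
$$
\item If leafwise loops of finite order lift to loops, then $\Ind_\Gamma=\Ind$ on all of $K_0(\cB)$, and so on $K_0(L^1(\cG))$ and $K_0(C_c^\infty(\cG))$. In particular $\Ind_\Gamma$ takes integer values on these groups.
\item Suppose that $q$ is even, $F$ is transversely spin, and $D$ is the transverse Dirac operator, possibly twisted by a basic line bundle. If some leafwise loop of finite order does not lift to a loop, then there is a class in $K_0(C_c^\infty(\cG))$ on which $\Ind=1$ and $0<\Ind_\Gamma<1$.
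\end{enumerate}
\end{theorem}

\begin{remark}
The classes treated in \cite{BH18a} have representatives with $e-e_0$ supported arbitrarily near the units. For these, and for large $\lambda$, the operator $(P-Q)^{2p+1}$ has arbitrarily small propagation. So every term of the sum in (1) vanishes, whatever the torsion. The classes in (3) are not of this kind.
\end{remark}

\section{Tubes and the stretched metric}\label{tubes}

For $x\in M$ let $U_x=\wL_x\times\{v\in\nu_x:|v|<\delta\}$, with base point $o$. Define $\pi:U_x\to M$ by $\pi(z,v)=\exp(h_zv)$, where $h_z$ is the linear holonomy along $z$. Horizontal geodesics project to geodesics of the local quotients, and holonomy is isometric \cite[Chapter 3]{Mo88}. So by compactness we can choose $\delta>0$ such that, uniformly in $x$:
\begin{itemize}
\item $\pi$ is a local diffeomorphism, and $\pi^*\sg$ is equivalent to the product metric;
\item the leaves of $\pi^*F$ are the slices $\wL_x\times\{v\}$, and the projection to the ball is a Riemannian submersion for a metric in which $v$ is a normal coordinate.
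\end{itemize}
Each slice is complete and simply connected, so it is the universal cover of a leaf. Call $\wid(z,v)=|v|$ the \emph{width} of $(z,v)$. Along a path, the width changes by at most the transverse length. Its closed sublevel sets are complete, so a path of transverse length less than $\delta-\wid(\xi)$ lifts from $\xi$.

Let $\xi\in U_x$ and $y=\pi(\xi)$. Lifting first a leafwise path and then a horizontal geodesic gives a continuous map
$$
j_\xi:\{\eta\in U_y:\wid(\eta)<\delta-\wid(\xi)\}\longrightarrow U_x,\qquad \pi j_\xi=\pi,\quad j_\xi(o)=\xi .
$$
We regard $\xi$ as an \emph{arrow} from $x$ to $y$, and write $\xi\eta=j_\xi(\eta)$. Then $\wid(\xi\eta)\le\wid(\xi)+\wid(\eta)$. By uniqueness of lifts, the product is associative and has cancellation as long as the total width is small. The inverse $\xi^{-1}$ is obtained by lifting the reversed path. In particular $j_\xi$ is a foliated isometric embedding on thin subtubes. Since $U_x$ is simply connected, each arrow determines a homotopy class of paths in $M$.

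\begin{lemma}\label{torsion}
There is $\delta'>0$ with the following property. If $g$ is an arrow from $x$ to $x$ with $g^i=o$ and $i\wid(g)<\delta'$ for some $i\ge1$, then $g$ is freely homotopic in $M$ to a leafwise loop of finite order.
\end{lemma}

\begin{proof}
The map $j_g$ satisfies $j_g^i=\mathrm{id}$, and it induces a local isometry of the transverse ball. The orbit of $0$ is finite and lies in a small convex ball, so its centre of mass $v_0$ is fixed. Thus $j_g$ restricts to a deck transformation of finite order of $\wL_x\times\{v_0\}$. A path from $o$ to $(o,v_0)$, together with its image under $j_g$, gives the free homotopy.
\end{proof}

Now let $\lambda$ be large and put $\sg_\lambda=\sg_F\oplus\lambda^2\sg_\nu$, with distance $d_\lambda$. In Sections \ref{tubes} and \ref{prelim}, constants do not depend on $\lambda$. In a foliation chart with transverse coordinate $y$, the metric $\sg_\lambda$ is uniformly equivalent to $|dz|^2+\lambda^2|dy|^2$.

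Fix $\delta_1>0$ much smaller than $\delta$, than the injectivity radius, and than the Lebesgue number of a finite foliation atlas. Let $X\subset M$ be a maximal $\delta_1$-separated set for $d_\lambda$. Then $\#X=O(\lambda^q)$. Partition $M$ into Borel boxes $M_x\ni x$, for $x\in X$, each within $d_\lambda$-distance $\delta_1$ of $x$. Put $\cH_x=L^2(M_x,\cE)$.

Make $Y_x=\pi^{-1}(X)\subset U_x$ into a graph by joining points at $d_\lambda$-distance at most $3\delta_1$. We use only points of small width. There the degree is uniformly bounded, so for some $c_0$
\begin{equation}\label{growth}
\#B(y,s)\le e^{c_0s}\qquad(1\le s<\sqrt\lambda).
\end{equation}
Let $d$ be the minimum of $\sqrt\lambda$ and the graph distance, and put $|u|=d(o,u)$. A graph path with at most $\sqrt\lambda$ edges has transverse length $O(\lambda^{-1/2})$. Hence the maps $j_u$ preserve $d$, and $|uu'|\le|u|+|u'|$.

A \emph{block operator} is a family of operators $A_u:\cH_{\pi(u)}\to\cH_x$, for $x\in X$ and $u\in Y_x$, supported on arrows of width $O(1/\lambda)$. The product is $(AA')_{u''}=\sum_{uu'=u''}A_uA'_{u'}$. It is defined and associative for any fixed number of factors once $\lambda$ is large. For $\kappa\ge0$, to be fixed below, put
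$$
\|A\|_{(s)}=\sup_{x\in X}\sum_{u\in Y_x}e^{\kappa|u|}\,\|A_u\|_{\cL^s},\qquad 1\le s\le\infty,
$$
using the operator norm when $s=\infty$. These norms satisfy H\"older's inequality.

Our operators give block operators as follows. A function $a\in C_c(\cG)$ acts leafwise on $L^2(U_x,\pi^*\cE)$. Let $\varrho$ be a smooth function of the width, equal to $1$ up to $\delta/2$ and to $0$ beyond $3\delta/4$. Then $\varrho D\varrho$ is essentially self-adjoint on $U_x$ and has finite propagation speed \cite{Ch73}. We again write $D$ for it. As $a$ commutes with $\varrho$, the commutator $[D,a]$ is bounded uniformly in $x$. The speed of $D/\lambda$ for $\sg_\lambda$ is bounded, so we can choose $f$ such that $\Phi$ has $d_\lambda$-propagation at most $\delta_1$.

For $A=a$ or $A=\Phi$, define $A_u=1_oA1_u$, where $1_u$ is the characteristic function of the lifted box at $u$. By locality, $1_uA1_{uu'}=A_{u'}$ in any tube. So composition of operators on tubes corresponds to the product of block operators.

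Finally choose lifts $\hat x\in\what M$ of the points $x\in X$. The lifted boxes form a fundamental domain. The lift $U_x\to\what M$ with $o\mapsto\hat x$ sends $u\in Y_x$ to $c(u)\hat y$, where $y=\pi(u)$ and $c(u)\in\Gamma$. We have $c(uu')=c(u)c(u')$. The formula $A(\gamma)=\sum_{c(u)=\gamma}A_u$ is therefore multiplicative, and it takes $a$ and $\Phi$ to the corresponding operators on $\what\cH$. Summing also over $\gamma$ gives the operators on $\cH$.

\section{Preliminary results}\label{prelim}

\subsection{The index idempotents}

\begin{lemma}\label{schatten}
Let $a$ be a matrix over $C_c^\infty(\cG)$, and let $\psi$ be a Schwartz function with compactly supported Fourier transform. For each $\kappa$, the norms $\|a\|_{(\infty)}$ and $\|\Phi\|_{(\infty)}$ are $O(1)$. The norms $\|[\Phi,a]\|_{(p)}$, $\|a\psi(D/\lambda)\|_{(p)}$ and $\|\psi(D/\lambda)a\|_{(p)}$ are $O(\lambda)$.
\end{lemma}

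\begin{proof}
These operators have bounded $d_\lambda$-propagation. By \eqref{growth} it suffices to estimate single blocks, and the first assertion follows.

Put $m_0=\dim M$. The estimate \eqref{elliptic} is local, so it holds near each box of small width, uniformly in the tube. The inclusion of $H^1$ in $L^2$ on a ball has singular values $O(i^{-1/m_0})$. Using also adjoints, we get for any function $\psi_1$
$$
s_i\big(1_oa\psi_1(D)\big)+s_i\big(\psi_1(D)a1_u\big)\le C\,i^{-1/m_0}\sup_t\,(1+|t|)|\psi_1(t)| .
$$
This gives the last two bounds.

For $\lambda'\ge\lambda$ write $\Phi=f(D/\lambda')+\psi_1(D)$. Then $\sup(1+|t|)|\psi_1(t)|\le C\lambda'$. Since $f'$ has integrable Fourier transform, $\|[f(D/\lambda'),a]\|\le C/\lambda'$. Therefore $s_{2i}([\Phi,a]_u)\le C/\lambda'+C\lambda'i^{-1/m_0}$. Take $\lambda'=\lambda i^{1/(2m_0)}$, and recall that $p>2m_0$.
\end{proof}

\begin{lemma}\label{powers}
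Let $b$ be a matrix over $C_c^\infty(\cG)$ with $\|\,|b|\,\|_\cB<1$. There are $\kappa>0$ and $\theta<1$ such that $\|b^j\|_{(\infty)}\le C\theta^j$ for all $j$ and all large $\lambda$.
\end{lemma}

\begin{proof}
The block $(b^j)_u$ vanishes unless $\wid(u)\le C/\lambda$ and $|u|\le Cj$. So it suffices to treat $\kappa=0$, and we may assume $j\ge3$.

Choose $0\le b'\in C_c(\cG)$ with $b'>|b|$ on the support of $b$, and with $\theta=\|b'\|_\cB<1$. On the slice $\wL_x\times\{v\}$, the functions $|b|$ and $b'$ have kernels $|b|_v(z,z')$ and $b'_v(z,z')$ with respect to the volume of $\wL_x$. These are continuous functions of the path from $z$ to $z'$ and of the vector $h_zv$, compactly supported in the path. By uniform continuity there is $\delta_2>0$, independent of $x$, such that $|b|_v\le b'_{v'}$ whenever $|v|,|v'|\le\delta_2$.

The operator $b^j$ preserves slices, and for large $\lambda$ only slices with $|v|\le\delta_2$ meet the box at $o$. Bound the first and last factors of $b^j$ by constants on their supports. For a fixed $R$ and every $|v'|\le\delta_2$, this gives
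$$
\|(b^j)_u\|\le C\int_{B(o,R)}\int_{B(z_u,R)}(b'_{v'})^{j-2}(z,z')\,dz'\,dz,
$$
where $z_u$ is the first coordinate of $u$ and the balls are in $\wL_x$. By \eqref{growth}, the balls $B(z_u,R)$ with $\wid(u)\le C/\lambda$ have bounded overlap. Sum over $u$ and average over $v'$. Since $\pi$ has bounded multiplicity on $B(o,R)\times\{|v'|\le\delta_2\}$, we obtain
$$
\sum_u\|(b^j)_u\|\le C\langle (b')^{j-2}1,1\rangle_{L^2(M)}\le C\theta^{j-2}.\qedhere
$$
\end{proof}

From now on we fix an admissible $e$ and the corresponding $\kappa$.

\begin{proposition}\label{idempotents}
For large $\lambda$, the number $\Ind_C(e)$ is defined and independent of $\lambda$. We have
$$
\sum_C\Ind_C(e)=\Ind([e]-[e_0]),\qquad \Ind_{\{1\}}(e)=\Ind_\Gamma([e]-[e_0]).
$$
Moreover there are a constant $\Lambda\ge1$ and, for each large $\lambda$, idempotent block operators $P',Q'$ supported in width at most $\Lambda/\lambda$, such that
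$$
\|P'\|_{(\infty)},\ \|Q'\|_{(\infty)}\le\Lambda,\qquad \|P'-Q'\|_{(1)}\le\Lambda\lambda^p,\qquad \Tr_C(P'-Q')=\Ind_C(e).
$$
\end{proposition}

\begin{proof}
By Lemma \ref{powers}, the series \eqref{admissible} defines an idempotent block operator with $\|e\|_{(\infty)}=O(1)$. Its width is $O(1/\lambda)$, because every term preserves slices. By Lemmas \ref{schatten} and \ref{powers} and the Leibniz rule, the elements \eqref{generators} have norm $O(\lambda)$ in $\|\cdot\|_{(p)}$. So \eqref{PQ} defines block idempotents of bounded norm with $\|P-Q\|_{(p)}=O(\lambda)$. In particular $P-Q\in\ell^1(\Gamma,\cL^p)$ on $\what\cH$. The two index formulas follow.

For $\lambda'\ge\lambda$, join $f(D/\lambda)$ linearly to $f(D/\lambda')$. By Lemma \ref{schatten}, the resulting $P_t-Q$ is a polynomial in $t$ with coefficients in $\ell^1(\Gamma,\cL^p)$. The square $(P_t-Q)^2$ commutes with $P_t$, and $\dot P_t=[[\dot P_t,P_t],P_t]$. Hence $\Tr_C(\dot P_t(P_t-Q)^{2p})=0$, which proves independence of $\lambda$.

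Put $R=(P-Q)^2$ and $S=R^{p/2}$. Both commute with $P$ and $Q$. Set
$$
Z=QP+(1-Q)(1-P),\qquad Z'=\big(PQ+(1-P)(1-Q)\big)\sum_{i<p/2}R^i .
$$
Then $ZP=QZ$ and $ZZ'=Z'Z=1-S$. Define
$$
P'=\begin{pmatrix}(1+S)Z\\ S\end{pmatrix}P\begin{pmatrix}Z'&S\end{pmatrix},\qquad Q'=\begin{pmatrix}Q&0\\0&0\end{pmatrix}.
$$
Since $Z'(1+S)Z+S^2=1$, the operator $P'$ is idempotent. Every entry of $P'-Q'$ has a factor $S$, and $\|S\|_{(1)}=O(\lambda^p)$. The diagonal entries are $-S^2Q$ and $S^2P$, so $\Tr_C(P'-Q')=\Tr_C(P-Q)^{2p+1}$.
\end{proof}

\subsection{Closed words and Pfaffians}

Fix a conjugacy class $C$. Let $n=2m$ be large, and from now on take $\lambda=n^2$. For $k=n-1$ and $k=n$, let $\cW_k$ be the set of cyclically composable words $\bu=(u_0,\dots,u_k)$ of arrows between points of $X$ such that
$$
\sum_i\wid(u_i)\le(n+1)\Lambda/\lambda,\qquad c(u_0)\cdots c(u_k)\in C .
$$
The sets $\cW_k$ are preserved by rotation. The $i$-th face of a word replaces $u_i,u_{i+1}$ by their product, with indices taken cyclically. Put $\ell_i=1+|u_i|$ and
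$$
v(\bu)=\Tr\big(P'_{u_0}\cdots P'_{u_k}-Q'_{u_0}\cdots Q'_{u_k}\big).
$$
Telescoping the difference gives
\begin{equation}\label{moment}
\sum_{\bu\in\cW_k}|v(\bu)|\prod_ie^{\kappa|u_i|}\le(k+1)\,\#X\,\lambda^p\Lambda^{k+1}.
\end{equation}
The same telescoping shows that $v$ is invariant under rotation. Since $P'$ and $Q'$ are idempotent, the sum of $v$ over the words with a given $i$-th face $\bu'\in\cW_{n-1}$ is $v(\bu')$. The bound on total width does not affect this, because $v$ vanishes unless each letter has width at most $\Lambda/\lambda$. Finally,
\begin{equation}\label{total}
\sum_{\bu\in\cW_n}v(\bu)=\Tr_C(P'^{\,n+1}-Q'^{\,n+1})=\Ind_C(e).
\end{equation}

Attach to a word times $t_0\le\dots\le t_k\le t_0+1$, extended by $t_{i+k+1}=t_i+1$. Let $V=\sum_i\partial/\partial t_i$. The quotient by the flow of $V$ is a simplex $\Delta_k$, with barycentric coordinates $t_{i+1}-t_i$. We identify it with the section $t_0=0$. The face $t_i=t_{i+1}$ is matched with the $i$-th face of the word.

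A \emph{connection} assigns to each word in $\cW_n\cup\cW_{n-1}$ a smooth one-form $\alpha_\bu$ in the times. We require that it is invariant under the flow of $V$, that $\alpha_\bu(V)=1$, and that the assignment is compatible with faces and rotations. For the given $n$, the coefficients of $\alpha_\bu$ and $d\alpha_\bu$ must be bounded independently of $\bu$. An example is
$$
\alpha^0=\sum_i(t_{i+1}-t_i)\,dt_i .
$$
Write $\Pf(d\alpha_\bu)$ for the Pfaffian of the matrix of $d\alpha_\bu$ in the coordinates $t_1,\dots,t_n$. The next result and its proof are those of \cite[Section 3]{OAI26}, applied to our weights.

\begin{proposition}\label{pfaffian}
For every connection, $\displaystyle|\Ind_C(e)|\le\sum_{\bu\in\cW_n}|v(\bu)|\,\sup_{\Delta_n}|\Pf(d\alpha_\bu)|$.
\end{proposition}

\begin{proof}
The form $\sigma=(\alpha-\alpha^0)\wedge\sum_{j<m}(d\alpha)^j\wedge(d\alpha^0)^{m-1-j}$ descends to the simplices, and $d\sigma=(d\alpha)^m-(d\alpha^0)^m$. By Stokes' theorem and the face identity for $v$, the sum $\sum_\bu v(\bu)\int_{\Delta_n}d\sigma_\bu$ is an integer multiple of
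$$
I=\sum_{\bu'\in\cW_{n-1}}v(\bu')\int_{\Delta_{n-1}}\sigma_{\bu'} .
$$
Rotation preserves $v$ and $\sigma$, and it reverses the orientation of $\Delta_{n-1}$ because $n$ is even. Thus $I=0$. All sums converge absolutely by \eqref{moment}.

Now $(d\alpha)^m=m!\Pf(d\alpha)\,dt_1\wedge\dots\wedge dt_n$. Also $d\alpha^0=\sum_idt_{i+1}\wedge dt_i$ has Pfaffian $(-1)^m$. By \eqref{total}, the $v$-weighted sum of the mean values of $\Pf(d\alpha_\bu)$ is therefore $(-1)^m\Ind_C(e)$.
\end{proof}

\subsection{Selecting and predicting concentration}

Let $r$ be a large integer, with $n>20r$. In one of the graphs $Y_x$ put $\chi(y,h)=\min\{1,(2-d(y,h)/r)_+\}$. For a finitely supported probability $\mu$ on points of small width, define
$$
E_y(\mu)=\sum_h\chi(y,h)\mu(h),\qquad \phi(\mu)=\big(\max_yE_y(\mu)-0.8\big)_+ .
$$
Then $\sum_yE_y\le e^{2c_0r}$. Two sets of measure greater than $1/2$ intersect, so
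\begin{equation}\label{close}
E_y>\tfrac12\ \text{ and }\ E_{y'}>\tfrac12\quad\Longrightarrow\quad d(y,y')\le4r .
\end{equation}
The following is a variant of the summary channels of \cite[Section 4]{OAI26}. The sampling device in its proof is the exponential mechanism of \cite{BLR13}. A dot denotes the derivative in any direction in $\mu$.

\begin{lemma}\label{channels}
Let $0<\ep\le10^{-3}$. There are a set of labels $\omega$, each carrying a function $y\mapsto\omega(y)\in[0,1]$, and finitely supported vectors $(\sa_y(\mu))_y$ and $(\sfl_\omega(\mu))_\omega$ of $\ell^2$ norm at most $1$, depending smoothly on $\mu$, with the following properties. Writing $\Pi_y=\sum_\omega\omega(y)\sfl_\omega^2$,
\begin{gather}
\sum_y\sa_y^2(E_y-0.8)\ge\phi-2\ep,\qquad \Pi_y\le E_y+3\ep,\qquad \sum_y\sa_y^2(\Pi_y-E_y)\ge-5\ep,\label{predict}\\
\|\dot\sa\|_2\le Cr\ep^{-2}\max_y|\dot E_y|,\qquad \|\dot\sfl\|_2\le Cr^2\ep^{-3}\max_y|\dot E_y|.\label{fisher}
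\end{gather}
Here $C$ depends only on $c_0$. The construction involves only the $10r$-neighbourhood of the support of $\mu$, and it commutes with isometries of such neighbourhoods.
\end{lemma}

\begin{proof}
For $t\in\{0.6,0.8\}$ adjoin a dummy point $*$ with score $E_*=t$. Let $N$ be even, and put
$$
Z=t^N+\sum_yE_y^N,\qquad \mathsf s^t_y=E_y^{N/2}/\sqrt Z .
$$
The squares $(\mathsf s_y^t)^2$, including the one at $*$, form a probability vector. Let $E_{\max}\ge t$ be the largest score, and call a point \emph{low} if its score is at most $(1-\ep)E_{\max}$. Then
$$
Z^{-1}\sum_{y\ \mathrm{low}}E_y^{N-2}\le(1-\ep)^{N-3}(0.6)^{-3}(e^{2c_0r}+1)\le\ep
$$
for a suitable $N\le Cr\ep^{-2}$. So the low points have mass at most $\ep$, and the mean score is at least $E_{\max}-2\ep$. Also $Z^{-1}\sum_yE_y^{N-2}\le4$. The derivative of a normalized vector $w/\|w\|$ has norm at most $\|\dot w\|/\|w\|$, so $\|\dot{\mathsf s}^t\|_2\le N\max|\dot E_y|$. Taking $\sa=\mathsf s^{0.8}$, with the dummy coordinate omitted, gives the first inequalities of \eqref{predict} and \eqref{fisher}.

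A label is a tuple $\omega=(y',x_1,\dots,x_k)$ with $x_i\in B(y',6r)\cup\{*\}$. We call $y'$ its centre. Put $\chi(y,*)=0$, and define
$$
\omega(y)=\frac1k\sum_i\chi(y,x_i)\quad\text{for }y\in B(y',4r),\qquad \omega(y)=0\quad\text{otherwise}.
$$
The \emph{error} of $\omega$ is the maximum of $|\omega(y)-E_y|$ over $B(y',4r)$. Sample the $x_i$ independently from $\mu$, replacing points outside $B(y',6r)$ by $*$. By Hoeffding's inequality and \eqref{growth}, for a suitable $k\le Cr\ep^{-2}$ every centre has a label of error at most $\ep$, whatever $\mu$ is. Each centre has at most $\exp(Cr^2\ep^{-2})$ labels.

Let $G_\omega$ be the probability on the labels with centre $y'$ which is proportional to
$$
\Big(\sum_{y\in B(y',4r)}\cosh N'(\omega(y)-E_y)\Big)^{-1}.
$$
This quantity is at least $e^{-4c_0r-N'\ep}$ for a label of error at most $\ep$. It is at most $2e^{-2N'\ep}$ for a label of error greater than $2\ep$. So for a suitable $N'\le Cr^2\ep^{-3}$, labels of the second kind have total probability at most $\ep$. Thus
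$$
\Big|\sum_\omega G_\omega\,\omega(y)-E_y\Big|\le3\ep\qquad\text{for }y\in B(y',4r).
$$
Put $\sfl_\omega=\mathsf s^{0.6}_{y'}\sqrt{G_\omega}$. Then $\Pi_y\le E_y+3\ep$. The logarithmic derivative of $G_\omega$ is at most $2N'\max|\dot E_y|$ in absolute value, which completes \eqref{fisher}.

If $E_y\ge0.7$, then for $t=0.6$ the dummy point is low, and by \eqref{close} every point which is not low lies in $B(y,4r)$. Hence $\Pi_y\ge(1-\ep)(E_y-3\ep)\ge E_y-4\ep$. The points with $E_y<0.7$ are low for $t=0.8$, so they have $\sa^2$-mass at most $\ep$. This gives the last inequality of \eqref{predict}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\cC_r$ be the set of elliptic classes which are represented by a loop in $M$ of $\sg$-length at most $12r\delta_1$. It is finite. We shall choose $r$, depending only on $e$ and the geometry, so that $\Ind_C(e)=0$ for every $C\notin\cC_r$. By Proposition \ref{idempotents}, this proves (1) and (2). Fix $C\notin\cC_r$. Throughout, $n$ is large compared with $r$, and unlabelled constants depend on neither.

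\subsection{The connection}

Fix a smooth probability density $\eta$ supported in $[-1,1]$, and put $T=10\|\eta'\|_1e^{4c_0r}$. Define
$$
K_0=r^{3/4},\qquad K_1=r^{5/2},\qquad K_{j+1}=K_j^{11/10}\quad(j\ge1).
$$
Let $J-1$ be the first index with $K_{J-1}\ge n^{3/4}$. Then $J=O(\log\log n)$ and $K_{J-1}\le n^{33/40}$. Set
$$
\sigma_j=K_j/n\quad(j<J),\qquad \sigma_J=T,\qquad \ep_j=10^{-3}2^{-j}.
$$
Let $\eta_j(s)=\eta(s/\sigma_j)/\sigma_j$ and $\rho_j=\eta_0*\dots*\eta_j$. The density $\rho_j$ is supported in $[-2\sigma_j,2\sigma_j]$ and is $O(1/\sigma_j)$. Put
$$
k_j(s)=1_{s\ge0}-\int_{-\infty}^s\eta_{j+1}.
$$
Then $|k_j|\le1$, its support lies in $[-\sigma_{j+1},\sigma_{j+1}]$, and $k_j'=\delta_0-\eta_{j+1}$.

Extend a word $\bu\in\cW_k$ periodically, and develop it in a tube by $h_0=o$ and $h_i=h_{i-1}u_i$. We do this for $10T$ periods in each direction. The total width is $O(T/n)$, so all the products are defined. With $g=h_{k+1}$ we have $h_{i+k+1}=gh_i$. Let $h(s)=h_i$ for $t_i\le s<t_{i+1}$, and put
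$$
\mu_j(s)=\int\rho_j(s-s')\,\delta_{h(s')}\,ds' .
$$
This depends smoothly on $s$ and the times. Moreover $V\mu_j=-\partial_s\mu_j$ and $\mu_{j+1}=\eta_{j+1}*\mu_j$.

For $0\le j<J$, let $\sa^j(s)$, $\sfl^j(s)$ and $\Pi^j(s)$ be given by Lemma \ref{channels} for $\mu_j(s)$ and $\ep_j$. We make one exception: for $j=0$ we take $\Pi_y^0(s)=E_y(\mu_0(s))$, which also satisfies \eqref{predict}. With $d$ the differential in the times, define
$$
\beta_j=-\int_0^1\!\!\int_\R k_j(s-s')\sum_y\sa^j_y(s)^2\;d\Pi^j_y(s')\,ds'\,ds,\qquad \beta=\sum_{j<J}\beta_j,\qquad \Theta=\beta(V).
$$
The integrand at time $s$ depends only on the step function $h$ on $[s-2T,s+2T]$, and on the metric near its values. It is unchanged by the isometries $j_u$. So it does not depend on the vertex at which the development is based, and it is $1$-periodic in $s$. It follows that $\beta$ is invariant under rotation and under the flow of $V$. On the face $t_i=t_{i+1}$, the function $h$ is the step function of the shortened word, so $\beta$ is compatible with faces.

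Choose a smooth function $\vartheta$ on $\R$ with $\vartheta(t)=0$ for $t\le1/20$, with $\vartheta(t)=1/t$ for $t\ge1/10$, and with $0\le t\vartheta(t)\le1$. Put
\begin{equation}\label{alpha}
\alpha=\vartheta(\Theta)\,\beta+\big(1-\Theta\vartheta(\Theta)\big)\,\alpha^0 .
\end{equation}
This is a connection. The required bounds on its coefficients follow from \eqref{fisher}, as $\ell_i\le n+1$. Call $\bu\in\cW_n$ \emph{short} if $\sum_i\ell_i\le r^{1/8}n$.

\begin{lemma}\label{positive}
If $r$ is large and $\bu$ is short, then $\Theta\ge1/10$ on all of $\Delta_n$.
\end{lemma}

\begin{proof}
Integrating by parts in $s'$ and using \eqref{predict}, we get
\begin{align*}
\beta_j(V)&=\int_0^1\sum_y(\sa_y^j)^2\big(\Pi_y^j-\eta_{j+1}*\Pi^j_y\big)\,ds\\
&\ge\int_0^1\sum_y(\sa^j_y)^2\big(E_y(\mu_j)-E_y(\mu_{j+1})\big)\,ds-8\ep_j\\
&\ge\int_0^1\big(\phi(\mu_j)-\phi(\mu_{j+1})\big)\,ds-10\ep_j .
\end{align*}
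Hence $\Theta\ge\int_0^1\phi(\mu_0)-\int_0^1\phi(\mu_J)-0.02$.

Let $\Sigma(s)$ be the sum of the $\ell_i$ with $|t_i-s|\le\sigma_0$. If $\Sigma(s)\le r$, then $E_{h(s)}(\mu_0(s))=1$, so $\phi(\mu_0(s))=0.2$. Since $\int_0^1\Sigma\le2r^{7/8}$, we have $\int_0^1\phi(\mu_0)\ge0.2(1-2r^{-1/8})$.

It remains to show that $\phi(\mu_J(s))=0$. Suppose that $E_y(\mu_J(s))>0.8$. For each integer $0\le i\le e^{4c_0r}$, the choice of $T$ gives $\|\rho_J(\cdot-i)-\rho_J\|_1\le0.1$. Therefore
$$
E_{g^iy}(\mu_J(s))=E_y(\mu_J(s-i))>0.7 .
$$
By \eqref{close}, all these points $g^iy$ lie in $B(y,4r)$. By \eqref{growth}, two of them coincide, so $g^i=o$ for some $1\le i\le e^{4c_0r}$. As $i\wid(g)=O(T/n)$, Lemma \ref{torsion} shows that $C$ is elliptic. Also $d(y,gy)\le4r$, so $C$ is represented by a loop of length at most $12r\delta_1$. This contradicts $C\notin\cC_r$.
\end{proof}

\subsection{The curvature}

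For an $n\times n$ matrix $Z$ with singular values $s_i(Z)$, put
$$
\cN(Z)=\frac1n\sum_is_i(Z)^{2/3}.
$$
This function is subadditive \cite{Mc67}. By H\"older's inequality for Schatten quasi-norms, for products of two or three Hilbert--Schmidt operators we have
\begin{equation}\label{holder}
\cN(Z_1Z_2)\le\Big(\frac{\|Z_1\|_2\|Z_2\|_2}{n}\Big)^{2/3},\qquad
\cN(Z_1Z_2Z_3)\le\Big(\frac{\|Z_1\|_2\|Z_2\|_2\|Z_3\|_2}{n^{3/2}}\Big)^{2/3}.
\end{equation}
We write two-forms as matrices in the frame $\partial_a=\ell_a^{-1}\partial/\partial t_a$, $1\le a\le n$. Let $\Omega$ be the matrix of $d\beta$.

\begin{lemma}\label{curvature}
There are numbers $\zeta_r$, tending to $0$ as $r\to\infty$, such that $\cN(\Omega)\le\zeta_r$ for all $n\ge n_0(r)$, all $\bu\in\cW_n$ and all times.
\end{lemma}

\begin{proof}
Let $\bar\rho_j$ be the $1$-periodization of $\rho_j$. For $j<J$, its $L^2$ norm over a period is $O(\sigma_j^{-1/2})$. Moving $t_a$ transfers mass between $h_{i-1}$ and $h_i$ for each $i\equiv a$ modulo $n+1$. As $\chi$ is $1/r$-Lipschitz,
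\begin{equation}\label{dE}
|\partial_aE_y(\mu_j(s))|\le r^{-1}\bar\rho_j(s-t_a).
\end{equation}
By \eqref{fisher}, the norms in $L^2([0,1];\ell^2)$ and $L^2([-\sigma_{j+1},1+\sigma_{j+1}];\ell^2)$ respectively satisfy
\begin{equation}\label{columns}
\|\partial_a\sa^j\|\le C4^j\sigma_j^{-1/2},\qquad \|\partial_a\sfl^j\|\le Cr8^j\sigma_j^{-1/2}(1+\sigma_{j+1})^{1/2}.
\end{equation}
The matrix of $d\beta_j$ is $(Z^j)^{\mathsf T}-Z^j$, where
$$
Z^j_{ab}=\int_0^1\!\!\int k_j(s-s')\sum_y\partial_a\big(\sa_y^j(s)^2\big)\,\partial_b\Pi_y^j(s')\,ds'\,ds .
$$

For $j=0$ we have $Z^0_{ab}=2\langle\partial_a\sa^0,\ \sa^0\,(k_0*\partial_bE)\rangle$. By \eqref{dE}, the second vector has norm $O(\sigma_1^{1/2}/r)$. The first inequality of \eqref{holder} gives
$$
\cN(Z^0)^{3/2}\le Cr^{-1}(K_1/K_0)^{1/2}=Cr^{-1/8}.
$$

For $j\ge1$ we have $Z^j_{ab}=4\langle\partial_a\sa^j,\mathcal K\,\partial_b\sfl^j\rangle$, where $\mathcal K$ is the operator with kernel
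$$
k_j(s-s')\,\sa^j_y(s)\,\omega(y)\,\sfl^j_\omega(s').
$$
Since $\sa^j$ and $\sfl^j$ have $\ell^2$ norm at most $1$, we have $\|\mathcal K\|_2^2\le2\sigma_{j+1}$. By \eqref{holder} and \eqref{columns},
$$
\cN(Z^j)^{3/2}\le Cr\,32^j\,n^{-1/2}\sigma_j^{-1}\sigma_{j+1}^{1/2}(1+\sigma_{j+1})^{1/2}.
$$
For $1\le j\le J-2$, this is at most $Cr32^jK_{j+1}^{1/2}/K_j\le C32^jK_j^{-1/20}$, because $r\le K_j^{2/5}$. For $j=J-1$ it is at most $CrT32^Jn^{-1/4}$, which tends to $0$ as $n\to\infty$. Finally, $\sum_{j\ge1}(32^jK_j^{-1/20})^{2/3}$ tends to $0$ as $r\to\infty$, since $K_j=r^{(5/2)(11/10)^{j-1}}$. Subadditivity of $\cN$ finishes the proof.
\end{proof}

\subsection{Proof of (1) and (2)}

Let $\Omega^0$ be the matrix of $d\alpha^0$. It has norm at most $2$. By \eqref{alpha}, the matrix of $d\alpha$ is the sum of
$$
Z=\vartheta(\Theta)\,\Omega+\big(1-\Theta\vartheta(\Theta)\big)\,\Omega^0
$$
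and the matrix of a form $d\Theta\wedge(\cdots)$, which has rank at most two. By \eqref{columns} and \eqref{dE}, the entries of both are bounded by $C_rn^C$.

For large $r$, Lemma \ref{curvature} gives $\cN(Z)\le2$ for every word. For short words, Lemma \ref{positive} gives $Z=\Omega/\Theta$, so $\cN(Z)\le5\zeta_r$. The $(i+2)$-nd singular value of the matrix of $d\alpha$ is at most $s_i(Z)$. Apply the inequality of arithmetic and geometric means, use $\Pf^2=\det$, and return to the frame $\partial/\partial t_a$. This gives
$$
|\Pf(d\alpha_\bu)|\le C_rn^C\,\big(2\cN(Z)\big)^{3(n-2)/4}\prod_a\ell_a .
$$

Choose $C_\kappa\ge1$ with $1+t\le C_\kappa e^{\kappa t/2}$ for $t\ge0$. A word which is not short has $\sum|u_i|\ge(r^{1/8}-2)n$. Proposition \ref{pfaffian} and \eqref{moment}, with $\lambda=n^2$ and $\#X=O(\lambda^q)$, now give
$$
|\Ind_C(e)|\le C_rn^C(C_\kappa\Lambda)^{n+1}\Big((10\zeta_r)^{3(n-2)/4}+3^ne^{-\kappa(r^{1/8}-2)n/2}\Big).
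$$
The constants $\Lambda$ and $\kappa$ depend on none of $r$, $n$ and the conjugacy class. So we can fix $r$ for which the right side is $O(2^{-n})$. The left side is independent of $\lambda=n^2$ by Proposition \ref{idempotents}. Letting $n\to\infty$ gives $\Ind_C(e)=0$ for every $C\notin\cC_r$. \qed

\subsection{Proof of (3)}

Let $H\subset\pi_1(L_x,x)$ be a finite cyclic group whose image $\bar H$ in $\Gamma$ is non-trivial. It acts on $U_x$ by the maps $j_h$, and the action on the transverse ball is linear. Choose small balls $O\subset\wL_x$ and $B\subset\nu_x$ around the base points, so that $\pi$ embeds $O\times B$. The leafwise paths which lift to paths from $O\times B$ to one of its $H$-translates form an open subgroupoid $(O\times O)\times(H\ltimes B)$ of $\cG$.

Let $\varphi$ be a smooth function on $O\times B$, compactly supported in the $O$ direction, with unit $L^2$ norm on each plaque. The plaquewise projections onto $\varphi$ define a homomorphism
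$$
\iota:C_c^\infty(B)\rtimes H\longrightarrow C_c^\infty(\cG).
$$
Its essential subspace in $\cH$ is $\varphi L^2(B,\cE)$, with the usual covariant representation. The compression of $D$ to this subspace has Clifford multiplication as its principal symbol. On $\what\cH$ we get the same data tensored with $\ell^2(\Gamma)$, on which $H$ acts through $\bar H$.

Let $\xi\in K_H^0(B)$ have equivariant Dirac index $W_\xi\in R(H)$. Represent $\xi$ by smooth equivariant projections which agree outside a compact set. The Green--Julg map then makes it a class in $K_0(C_c^\infty(B)\rtimes H)$, and the description above gives
$$
\Ind(\iota_*\xi)=\dim W_\xi^H,\qquad \Ind_\Gamma(\iota_*\xi)=\dim_\Gamma\big(W_\xi\otimes\ell^2(\Gamma)\big)^H .
$$
The fibre $\cE_x$ is an $H$-equivariant irreducible Clifford module. By equivariant Bott periodicity \cite{At68}, we can choose $\xi$ with $W_\xi$ the trivial representation. The two indices are then $1$ and $1/\#\bar H$. \qed

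\section{Limits of the theorem}

We finish with the two counterexamples mentioned in the introduction. In both, $\cG$ and $\Gamma$ are torsion-free, so Theorem \ref{main}(2) applies. The first uses a well-known property of Kazhdan projections.

\begin{example}
The algebra $\cB$ cannot be replaced by $C^*_{\max}(\cG)$. Let $L$ be a closed manifold whose fundamental group $\Gamma$ is infinite, torsion-free and has property (T). Foliate $M=L\times S^2$ by copies of $L$, and let $\what M=\wL\times S^2$. Then $C^*_{\max}(\cG)$ is Morita equivalent to $C^*_{\max}(\Gamma)\otimes C(S^2)$. The maps $\Ind$ and $\Ind_\Gamma$ are the products of the Dirac index on $S^2$ with the trivial representation and with the canonical trace, respectively. On the product of the Kazhdan projection with the Bott class they take the values $1$ and $0$.
\end{example}

The second is modelled on the counterexamples to Burghelea's conjecture in \cite{EM20}.

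\begin{example}
The two Connes--Chern characters need not be equal in $HP^0(C_c^\infty(\cG))$. By \cite{Ch14} there is a torsion-free finitely presented group $\Gamma$ containing every torsion-free finitely presented group. Let $M$ be a closed manifold with $\pi_1(M)=\Gamma$, regarded as a single leaf. Take $\what M$ to be its universal cover, $\cE$ the trivial even line bundle, and $D=0$. The two characters are the traces $\Tr$ and $\tau$. As in the proof of Theorem \ref{main}(3), there is a homomorphism $\C\Gamma\to C_c^\infty(\cG)$. It pulls $\Tr-\tau$ back to the trace $t$ with $t(1)=0$ and $t(\gamma)=1$ for $\gamma\ne1$.

Restrict $t$ to the integral Heisenberg group of rank $2m+1$, with central generator $z$. By \cite{Bu85,Ni90}, the component at $z$ of the cyclic cohomology of its group algebra is $H^*(\Z^{2m};\C)$. The periodicity operator $S$ acts on it by a non-zero multiple of the symplectic class. The component of $t$ is $1\in H^0$, so $S^mt\ne0$. This holds for every $m$, and hence $\Tr-\tau$ is non-zero in periodic cyclic cohomology.
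\end{example}

When there are non-trivial elliptic classes, Theorem \ref{main}(1) reduces the rationality of $\Ind_\Gamma$ on a given class in $K_0(L^1(\cG))$ to that of a finite sum of elliptic terms. We do not know whether this sum is always rational.

\end{document}
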